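\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\bw}{\mathbf w}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Exc}{\mathrm{Exc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[From interfaces to phase transitions by minimization]{From nondegenerate interfaces \\ to phase transitions by direct minimization}
\author{Claude}
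\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\Om\subset\R^{n+1}$ be a smooth bounded domain and let $\e>0$. In the gradient theory of phase transitions, a state $u:\Om\to\R$ of a two-phase mixture has energy
\[
\e^2\int_\Om|\nabla u|^2+\int_\Om(1-u^2)^2 .
\]
As $\e\to0$, minimizers with prescribed mean separate into the phases $\pm1$ along an interface of least area \cite{Mod}, \cite{Ste}. More generally, critical points produce interfaces which are, in a weak sense, critical for the area \cite{HT}. F.~Pacard and M.~Ritor\'e \cite{PR} proved a converse: every nondegenerate separating hypersurface which has zero or constant mean curvature, and meets the boundary orthogonally, is such an interface. Their proof is an infinite dimensional Lyapunov--Schmidt reduction.

We give a short proof of their two theorems by the direct method. An unstable interface cannot be found by minimizing the energy itself. We therefore move each function $u$ by a finite dimensional family of diffeomorphisms, which push the interface in its unstable directions, and we minimize the \emph{largest} energy so obtained, plus a penalty depending on finitely many linear functionals of $u$. A minimizer solves the equation up to finitely many Lagrange multipliers. These vanish because the energy is also stationary along the diffeomorphisms.

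The same argument covers manifolds with boundary, the volume constraint and potentials without symmetry. It never inverts the linearized equation, and it uses neither a gradient flow, nor degree theory, nor the regularity theory of minimal hypersurfaces.

\section{Statement of the problem}

Let $(M,g)$ be a compact Riemannian manifold of dimension $n+1\geq2$, whose boundary is smooth and may be empty. The outward unit normal to $\del M$ is denoted by $\eta$. Let $W:\R\to\R$ be smooth, with
\[
W(\pm1)=0,\qquad W''(\pm1)>0,\qquad W>0\ \text{ on }\R\setminus\{\pm1\}.
\]
We set
\[
E_\e(u):=\int_M\big(\e^2|\nabla u|^2+W(u)\big),\qquad V(u):=\int_Mu,\qquad c_\star:=\int_{-1}^1\sqrt{W(s)}\,ds .
\]
Integrals are taken with respect to the Riemannian measures unless another measure is displayed. The critical points of $E_\e$ with $V$ prescribed are the solutions of
\begin{equation}\label{eq:AC}
-\e^2\Delta_gu+\tfrac12W'(u)=\e\lambda\quad\text{in }M,\qquad \del_\eta u=0\quad\text{on }\del M,
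\end{equation}
for some $\lambda\in\R$. The free critical points are the solutions with $\lambda=0$. There are accordingly two problems.

\begin{itemize}
\item[(P-1)] \emph{Find critical points of $E_\e$ whose limit interface is a given minimal hypersurface.}
\item[(P-2)] \emph{Find critical points of $E_\e$, with $V$ prescribed, whose limit interface is a given constant mean curvature hypersurface.}
\end{itemize}

We treat them together. The letters $c$ and $C$ stand for positive constants which do not depend on $\e$, nor on the index of any sequence under consideration.

\section{Definitions and preliminaries}

\subsection{Admissible hypersurfaces}

The terminology is that of \cite{PR}.

\begin{definition}
A hypersurface $N\subset M$, possibly disconnected, is \emph{admissible} if $N=\{t=0\}$ for a smooth function $t:M\to\R$ which has $0$ as a regular value and satisfies $\del_\eta t=0$ on $\del M$.
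\end{definition}

We fix such a function $t$. We write $M^\pm:=\{\pm t>0\}$ and $u_0:=\pm1$ on $M^\pm$, so that $V(u_0)=|M^+|-|M^-|$. The unit normal $\nu$ of $N$ points into $M^+$, and the mean curvature is defined by $\dv_N\nu=-nH_N$.

\subsection{The Jacobi operator}

Let $A_N$ be the second fundamental form of $N$. We set
\[
\cL_N\psi:=\Delta_N\psi+\big(|A_N|^2+\Ric(\nu,\nu)\big)\psi,\qquad
\cB_N\psi:=\del_\eta\psi-g(\nabla_\nu\eta,\nu)\,\psi .
\]
When $N$ moves with velocity $\psi\nu$, the derivative of $nH_N$ is $\cL_N\psi$. If it remains orthogonal to $\del M$, then $\cB_N\psi=0$ on $\del N$. The associated quadratic form on $H^1(N)$ is
\[
Q(\psi):=\int_N\Big(|\nabla\psi|^2-\big(|A_N|^2+\Ric(\nu,\nu)\big)\psi^2\Big)-\int_{\del N}g(\nabla_\nu\eta,\nu)\,\psi^2 .
\]
We shall use the classical variation formulas \cite{BCE}, \cite{RS}. Let $N$ be moved by diffeomorphisms of $M$, with initial velocity $\psi\nu$. The first derivative of the area is $-\int_NnH_N\psi$. The second derivative is $Q(\psi)$ if $H_N=0$, and also if $H_N$ is constant and the motion preserves $|M^+|$.

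\subsection{Nondegeneracy}

\begin{definition}
An admissible minimal hypersurface is \emph{nondegenerate} if the problem $\cL_N\psi=0$, $\cB_N\psi=0$ has only the zero solution. An admissible constant mean curvature hypersurface is \emph{volume-nondegenerate} if the problem $\cL_N\psi+b=0$, $\cB_N\psi=0$, $\int_N\psi=0$, with $b\in\R$, has only the zero solution.
\end{definition}

Consider $Q$ on $H^1(N)$ in (P-1), and on the functions of mean zero in (P-2). In both cases $Q$ has an $L^2$-orthonormal basis of smooth eigenfunctions, and the relevant notion of nondegeneracy says that $0$ is not an eigenvalue. Let $\psi_1,\dots,\psi_k$, $k\geq0$, be the eigenfunctions with negative eigenvalue. In (P-1) we put $I:=\{1,\dots,k\}$. In (P-2) we put $I:=\{0,\dots,k\}$ and $\psi_0:=|N|^{-1/2}$. Then $(\psi_j)_{j\in I}$ is orthonormal, and
\begin{gather}
Q\text{ is negative definite on the span of }\psi_1,\dots,\psi_k,\label{eq:neg}\\
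Q(\psi)>0\ \text{ if }\psi\in H^1(N)\setminus\{0\}\text{ and }\textstyle\int_N\psi\,\psi_j=0\text{ for all }j\in I.\label{eq:pos}
\end{gather}

\subsection{Functions of bounded variation}\label{ss:BV}

Derivatives and perimeters are taken in the interior of $M$. If $\Om\subset M$ has finite perimeter, we write $D\one_\Om=\nu_\Om\,\mu$, where $|\nu_\Om|=1$ and $\mu$ is a positive measure of mass $\Per(\Om)$. We also write $u_\Om:=2\cdot\one_\Om-1$. The following facts can be found in \cite[Chapter 3]{AFP}.

\begin{itemize}
\item[(a)] $\int g(Y,\nu_\Om)\,d\mu=-\int_\Om\dv Y$ for every smooth field $Y$ tangent to $\del M$.
\item[(b)] The total variation is lower semicontinuous in $L^1$. On a relatively compact Lipschitz domain, $BV$ embeds compactly in $L^1$ and, in dimension $n+1$, continuously in $L^{(n+1)/n}$.
\item[(c)] If $f\in BV(N\times(-\tau,\tau))$, then $f(y,\cdot)\in BV(-\tau,\tau)$ for a.e.\ $y$. The integral over $N$ of the negative variation of $f(y,\cdot)$ is the mass of the negative part of the derivative of $f$ in the last variable.
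\end{itemize}

\section{Statement of the result}

The next two statements are Theorems 4.1 and 4.2 of \cite{PR}.

\begin{theorem}\label{th:1}
Let $N\subset M$ be an admissible nondegenerate minimal hypersurface. For every sufficiently small $\e>0$, the energy $E_\e$ has a critical point $u_\e$, and $u_\e\to\pm1$ uniformly on compact subsets of $M^\pm$ as $\e\to0$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $N\subset M$ be an admissible volume-nondegenerate constant mean curvature hypersurface. For every sufficiently small $\e>0$, the energy $E_\e$ has a critical point $u_\e$ under the constraint $V(u)=|M^+|-|M^-|$, and $u_\e\to\pm1$ uniformly on compact subsets of $M^\pm$ as $\e\to0$.
\end{theorem}

The solutions we obtain are smooth. Their energies and Lagrange multipliers satisfy
\begin{equation}\label{eq:asymp}
E_\e(u_\e)=2\e c_\star|N|+o(\e),\qquad \lambda_\e=\tfrac12c_\star nH_N+o(1).
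\end{equation}

\section{Comments}

\begin{enumerate}
\item For closed $M$ and without constraint, the reduction of \cite{PR} was streamlined by F.~Pacard \cite{Pac}; see also R.~Caju and P.~Gaspar \cite{CG}. That method gives information beyond the two theorems: an expansion of $u_\e$, and remainders $O(\e^2)$ and $O(\e)$ in \eqref{eq:asymp}. We do not recover these refinements.

\item The closest earlier work is that of G.~De Philippis and A.~Pigati \cite{DP}. Following R.~Jerrard and P.~Sternberg \cite{JS}, they solve (P-1) variationally on closed manifolds, in the sense of concentration of energy, and they also treat codimension two. They use the gradient flow, a degree argument, the convergence of that flow to a Brakke flow, and a rigidity theorem for stationary varifolds. We take from them, and from B.~White \cite{Whi}, the penalization of the unstable modes. One minimization replaces the four tools just listed. Another variational approach to the closed case, based on \cite{Whi} and on expansions of solutions of Dirichlet problems, is due to \'E.~Melo Silva \cite{MS}.

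\item Proposition~\ref{pr:min} belongs to a known family of results \cite{Whi}, \cite{MR}, \cite{AFM}, \cite{IM}, \cite{DP}; see \cite{JZZ} for free boundaries. These are usually proved through regularity theory. We give a direct proof which needs only \S\ref{ss:BV}. It measures the tilt of a boundary against an extension of $\nu$, as is done in relative entropy methods \cite{FLS}.

\item Several other ingredients are borrowed. For strictly stable $N$, the scheme is essentially that of R.~Kohn and P.~Sternberg \cite{KS}. Minimizing a maximum is the principle of the Nehari method \cite{SW}. F.~C.~Marques and A.~Neves \cite{MN} exploit the fact that concavity of the area along a family of diffeomorphisms persists for nearby varifolds. Lemma~\ref{le:C2} is a form of the convergence of inner variations \cite{LM}, \cite{Le}, \cite{LS}. Testing with vector fields to remove multipliers is familiar in the presence of symmetries, see \cite{CG}. Section~\ref{s:unif} adapts the density argument of L.~Caffarelli and A.~C\'ordoba \cite{CC}. Everything we need from these sources is proved below.
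\end{enumerate}

\section{A minimizing property of the interface}

\subsection{Adapted coordinates}

Choose $\tau>0$ so that $\nabla t\neq0$ on $\{|t|\leq2\tau\}$. The field $\nabla t/|\nabla t|^2$ is tangent to $\del M$, so its flow identifies this set with $N\times[-2\tau,2\tau]$, with coordinates $(y,t)$. Let $T:=\{|t|<\tau\}$. Fix a cutoff $0\leq\chi\leq1$, supported in $(-2\tau,2\tau)$ and equal to $1$ on $[-\tau,\tau]$, and define
\[
X:=\chi(t)\frac{\nabla t}{|\nabla t|},\qquad h:=-\dv X,\qquad a:=|\nabla t|^{-1}\big|_N .
\]
Thus $|X|\leq1$, $X=\nu$ on $N$, and $X$ is tangent to $\del M$. In $T$, the function $h$ is $n$ times the mean curvature of the level sets of $t$. These level sets are orthogonal to $\del M$ and leave $N$ with velocity $a\nu$. Writing the volume element as $\vartheta\,dy\,dt$, we therefore have
\begin{equation}\label{eq:exp}
\vartheta=a+O(t),\qquad h=nH_N+t\,\cL_Na+O(t^2),\qquad \cB_Na=0 .
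\end{equation}
Put $q:=a\,\cL_Na$. Since $\cB_Na=0$, an integration by parts gives
\begin{equation}\label{eq:Q}
Q(a\varphi)=\int_N\big(a^2|\nabla\varphi|^2-q\,\varphi^2\big),\qquad\varphi\in H^1(N).
\end{equation}

We extend $\psi_j$ to $M$ by $p_j:=\chi(t)\psi_j(y)$ if $j\geq1$, and by the constant $p_0:=\psi_0$ if $j=0$. Finally we define $P:L^1(M)\to\R^I$ by
\[
P(u):=\Big(\int_M(u-u_0)\,p_j\Big)_{j\in I}.
\]

\subsection{Strict minimality}

\begin{proposition}\label{pr:min}
There exist $\delta_0,\Lambda_0>0$ such that
\[
\Per(\Om)+\Lambda_0|P(u_\Om)|>|N|
\]
for every set $\Om$ of finite perimeter with $0<\|u_\Om-u_0\|_{L^1}\leq\delta_0$.
\end{proposition}

\begin{proof}
Write $f:=\one_{M^+}-\one_\Om$ and $P:=P(u_\Om)$. Note that $tf=|tf|$. We fix $\Lambda_0$ so that $|nH_N\int_Mf|\leq(\Lambda_0-1)|P|$ for all $\Om$. This is possible because $H_N=0$ in (P-1) and $p_0$ is constant in (P-2).

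If no $\delta_0$ works, there is a sequence of sets $\Om$, whose index we omit, with
\[
\Per(\Om)+\Lambda_0|P|\leq|N|,\qquad 0<\|f\|_{L^1}\to0 .
\]
We shall rescale the height of $\del\Om$ over $N$ and obtain a function which violates \eqref{eq:pos}. Define $\sigma>0$ and the excess by
\[
\sigma^2:=\int_Mtf,\qquad \Exc:=\int\big(1-g(X,\nu_\Om)\big)\,d\mu\ \geq\ \frac12\int|\nu_\Om-X|^2\,d\mu .
\]

\noindent{\bf Step 1.} For every smooth function $\zeta$, fact (a) gives
\begin{equation}\label{eq:calib}
\int\zeta\,g(X,\nu_\Om)\,d\mu=\int_N\zeta+\int_Mf\dv(\zeta X).
\end{equation}
For $\zeta=1$ this reads $\Per(\Om)-|N|=\Exc-\int_Mfh$. Since $|h-nH_N|\leq C|t|$ on $M$, we get
\begin{equation}\label{eq:exc}
\Exc+|P|\leq\int_Mf\,(h-nH_N)\leq C\sigma^2 .
\end{equation}
The left side of \eqref{eq:calib} differs from $\int\zeta\,d\mu$ by at most $\Exc\cdot\sup|\zeta|$. Hence $\mu$ converges weakly to the area measure of $N$, and the choice $\zeta=t^2$ gives
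\begin{equation}\label{eq:height}
\int t^2\,d\mu\leq C\sigma^2 .
\end{equation}
As $D(t^2f)=2tf\,\nabla t-t^2\nu_\Om\,\mu$, the $BV$ norm of $t^2f$ is at most $C\sigma^2$. The inequalities of H\"older and Sobolev then yield
\begin{equation}\label{eq:rem}
\int_Mt^2|f|\leq C\,\|f\|_{L^1}^{1/(n+1)}\sigma^2=o(\sigma^2).
\end{equation}

\noindent{\bf Step 2.} We define two functions on $N$ by
\[
\varphi(y):=\frac1\sigma\int_{-\tau}^\tau f(y,t)\,dt,\qquad m(y):=\frac1{\sigma^2}\int_{-\tau}^\tau t\,f(y,t)\,dt .
\]
Since $|f|\leq1$ and $tf\geq0$, we have $\varphi^2\leq2m$. From \eqref{eq:exp}, \eqref{eq:exc} and \eqref{eq:rem} we obtain
\begin{equation}\label{eq:three}
\int_Na\,m\to1,\qquad \frac{\Exc}{\sigma^2}\leq\int_Nq\,m+o(1),\qquad \int_Na\,\varphi\,\psi_j\to0\quad(j\in I).
\end{equation}
For the last relation, note that $P_j=-2\sigma\int_Na\varphi\psi_j+O(\sigma^2)$.

Let $\xi$ be a smooth vector field with compact support in the interior of $N$, extended to $T$ independently of $t$. Then $g(\xi,X)=0$. For $l=0,1$, integration by parts in $y$ gives
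\[
\int_N\Big(\int_{-\tau}^\tau t^lf\,dt\Big)\dv_N\xi=\int_T\frac{t^l}{\vartheta}\,g(\xi,\nu_\Om-X)\,d\mu ,
\]
and therefore
\begin{equation}\label{eq:dual}
\Big|\int_N\Big(\int_{-\tau}^\tau t^lf\,dt\Big)\dv_N\xi\,\Big|^2\leq2\,\Exc\int_T\frac{t^{2l}|\xi|^2}{\vartheta^2}\,d\mu .
\end{equation}
By \eqref{eq:exc} and \eqref{eq:height}, both $\varphi$ and $m$ are bounded in $BV(N)$. Along a subsequence they converge, in $L^1(N)$ and a.e., to functions $\varphi_\infty$ and $m_\infty$.

\noindent{\bf Step 3.} We claim that $m_\infty=\varphi_\infty^2/2$. If $\one_\Om(y,\cdot)$ is nondecreasing on $(-\tau,\tau)$ up to a null set, then it is the indicator function of $\{t>\sigma\varphi(y)\}$, and $m(y)=\varphi(y)^2/2$. Otherwise its negative variation is at least $1$. The coordinate field $\del_t$ is a positive multiple of $X$. So, by (c), the second case occurs on a set of measure at most
\[
C\int_T\max\{-g(X,\nu_\Om),0\}\,d\mu\leq C\,\Exc\to0 .
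\]
This proves the claim.

By \eqref{eq:three}, the function $a\varphi_\infty\in L^2(N)$ is now nonzero and orthogonal to $\psi_j$ for all $j\in I$. We take $l=0$ in \eqref{eq:dual}, divide by $\sigma^2$, and pass to the limit using \eqref{eq:three} and the weak convergence of $\mu$. This gives
\[
\Big|\int_N\varphi_\infty\dv_N\xi\,\Big|^2\leq\Big(\int_Nq\,\varphi_\infty^2\Big)\int_N\frac{|\xi|^2}{a^2}
\]
for all $\xi$. Hence $\varphi_\infty\in H^1(N)$ and $\int_Na^2|\nabla\varphi_\infty|^2\leq\int_Nq\,\varphi_\infty^2$. By \eqref{eq:Q} we have $Q(a\varphi_\infty)\leq0$, which contradicts \eqref{eq:pos}.
\end{proof}

\section{Moving the interface}

From now on we modify $W$ outside a neighborhood of $[-1,1]$, so that $W''(s)\geq c$ for $|s|\geq1$ and $W''$ is constant near $\pm\infty$. Then $W$ grows quadratically and $E_\e$ is of class $C^1$ on $H^1(M)$. Our solutions will satisfy $|u_\e|\leq1+C\e$, so they will solve the original equation.

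\subsection{Recovery families}

We normalize the energy by
\[
e_\e(u):=\frac1{2c_\star}\Big(\e|\nabla u|^2+\frac{W(u)}\e\Big),\qquad\cE_\e(u):=\int_Me_\e(u)=\frac{E_\e(u)}{2c_\star\e},
\]
and we put $\Theta(s):=c_\star^{-1}\int_{-1}^s\sqrt W$. A family $(v_\e)$ in $H^1(M)$ is called a \emph{recovery family} if $v_\e\to u_0$ in $L^1$ and $\limsup\cE_\e(v_\e)\leq|N|$ as $\e\to0$. The next lemma is classical \cite{Mod}, \cite{Ste}.

\begin{lemma}\label{le:MM}
{\rm(i)} Recovery families exist.

{\rm(ii)} Assume that $\cE_\e(v_\e)$ is bounded along a sequence $\e\to0$. Then, along a subsequence, $v_\e\to u_\Om$ and $\Theta(v_\e)\to\one_\Om$ in $L^1$, for a set $\Om$ with $\Per(\Om)\leq\liminf\cE_\e(v_\e)$.
\end{lemma}

\begin{proof}
(i) Let $u_\star$ solve $u_\star'=\sqrt{W(u_\star)}$, $u_\star(0)=0$. It tends exponentially to $\pm1$ at $\pm\infty$, and $\int_\R(u_\star')^2=c_\star$. Let $d$ be the product of $t$ and a smooth positive extension of $a$ to $M$, so that $|\nabla d|=1$ on $N$. For $v_\e:=u_\star(d/\e)$ we have $e_\e(v_\e)=(2c_\star\e)^{-1}(1+|\nabla d|^2)\,u_\star'(d/\e)^2$. The coarea formula gives $\cE_\e(v_\e)\to|N|$.

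(ii) We have $|\nabla\Theta(v_\e)|\leq e_\e(v_\e)$ and $|\Theta|\leq C(1+W)$. By (b), a subsequence of $\Theta(v_\e)$ converges in $L^1$ and a.e. As $\Theta$ is a homeomorphism of $\R$ and $v_\e$ is bounded in $L^2$, the same is true of $v_\e$. The limit takes the values $\pm1$ because $\int_MW(v_\e)\to0$. The perimeter bound follows by lower semicontinuity.
\end{proof}

\subsection{A family of diffeomorphisms}

The fields $Z_j:=p_jX$, $j\in I$, are tangent to $\del M$ and equal to $\psi_j\nu$ on $N$. For $w\in\R^I$, let $\Phi_w:M\to M$ be the time one flow of $\sum_jw_jZ_j$. Let $J_w$ be its Jacobian and $g_w:=\Phi_w^*g$. We define
\begin{align*}
\cE_\e(u,w)&:=\cE_\e(u\circ\Phi_w^{-1})=\frac1{2c_\star}\int_M\Big(\e|du|_{g_w}^2+\frac{W(u)}\e\Big)J_w,\\
\cV(u,w)&:=V(u\circ\Phi_w^{-1})=\int_Mu\,J_w .
\end{align*}
The right hand sides show that $\cV$ is smooth on $L^1\times\R^I$, and that $\cE_\e$ is $C^1$ on $H^1\times\R^I$ and smooth in $w$. They also show that
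\begin{equation}\label{eq:lip}
\cE_\e(u,w)\leq\big(1+C|w-w'|\big)\,\cE_\e(u,w')\qquad\text{for }|w|,|w'|\leq1 .
\end{equation}

\begin{lemma}\label{le:C2}
There is a smooth function $A$ on $\R^I$, with $A(w)=|\Phi_w(N)|+O(|w|^4)$ near $0$, such that $\cE_\e(v_\e,\cdot)\to A$ in $C^2_{\rm loc}$ for every recovery family $(v_\e)$.
\end{lemma}

\begin{proof}
The quantities $\alpha:=\sqrt\e\,\nabla v_\e$ and $\beta:=\sqrt{W(v_\e)/\e}$ are bounded in $L^2$, and
\[
2c_\star\big(e_\e(v_\e)-g(X,\nabla\Theta(v_\e))\big)=|\alpha-\beta X|^2+(1-|X|^2)\beta^2 .
\]
By Lemma~\ref{le:MM} and integration by parts, $\int_M\zeta\,g(X,\nabla\Theta(v_\e))\to\int_N\zeta$ for every smooth $\zeta$. Taking $\zeta=1$, we see that both terms on the right of the identity tend to $0$ in $L^1$. It follows that $e_\e(v_\e)$ converges weakly to the area measure of $N$, and that $\beta^2-c_\star e_\e(v_\e)\to0$ in $L^1$. Replacing $\alpha$ by $\beta X$, we conclude that
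\[
\frac1{2c_\star}\int_M\big(S(\alpha,\alpha)+\zeta\beta^2\big)\to\frac12\int_N\big(S(\nu,\nu)+\zeta\big)
\]
for every smooth $2$-tensor $S$ and every smooth $\zeta$. The function $\cE_\e(v_\e,w)$ and each of its derivatives in $w$ have this form, and each is locally bounded in $w$, uniformly in $\e$. So $\cE_\e(v_\e,\cdot)$ converges in $C^2_{\rm loc}$ to
\[
A(w):=\frac12\int_N(\rho_w^2+1)\,J_w,
\]
where $\rho_w$ is the $g_w$-norm of the covector $g(\nu,\cdot)$.

On the other hand $|\Phi_w(N)|=\int_N\rho_wJ_w$, whence
\[
A(w)-|\Phi_w(N)|=\frac12\int_N(\rho_w-1)^2J_w .
\]
At $w=0$ we have $\rho_w=1$ and $\del_{w_j}\rho_w=-g(\nabla_\nu Z_j,\nu)$. This derivative vanishes, since $|X|=1$ and $Xp_j=0$ in $T$. Therefore $\rho_w-1=O(|w|^2)$.
\end{proof}

\subsection{The volume constraint}

In (P-2), the parameter $w_0$ serves to adjust the volume.

\begin{lemma}\label{le:w}
There exist $\delta\in(0,\delta_0]$, a closed ball $B\subset\R^k$ centered at $0$, and a smooth map $\bw$ from a neighborhood of $\{\|u-u_0\|_{L^1}\leq\delta\}\times B$ in $L^1(M)\times\R^k$ to the unit ball of $\R^I$, with bounded derivatives up to order three, such that:
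\begin{itemize}
\item[(i)] In {\rm(P-1)}, $\bw(u,z)=z$. In {\rm(P-2)}, $\bw(u,z)=(\bw_0(u,z),z)$ and $\cV(u,\bw(u,z))=V(u_0)$.
\item[(ii)] $|\bw(u,0)|\leq C|P(u)|$.
\item[(iii)] The function $F_0(z):=A(\bw(u_0,z))$ has negative definite Hessian on $B$, and its maximum is $F_0(0)=|N|$.
\end{itemize}
\end{lemma}

\begin{proof}
In (P-1), we take (i) as the definition, and (ii) is trivial. In (P-2), the derivative $\del_{w_j}\cV(u_0,0)=-2\int_N\psi_j$ is nonzero for $j=0$ and zero for $j\geq1$. The implicit function theorem gives $\bw_0$, with $\bw_0=0$ and $\del_z\bw_0=0$ at $(u_0,0)$. Since $\del_{w_0}\cV$ is bounded away from $0$ near $(u_0,0)$, we have $|\bw_0(u,0)|\leq C|V(u)-V(u_0)|$, which gives (ii).

In (P-2) the maps $\Phi_{\bw(u_0,z)}$ preserve the volume of $M^+$. So in both problems Lemma~\ref{le:C2} and the variation formulas give
\[
F_0(z)=|N|+\tfrac12\,Q\Big(\sum_{j=1}^kz_j\psi_j\Big)+O(|z|^3).
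\]
By \eqref{eq:neg}, property (iii) holds if $B$ is small.
\end{proof}

\section{A uniform convergence result}\label{s:unif}

The following criterion will turn convergence in $L^1$ into uniform convergence.

\begin{proposition}\label{pr:unif}
Let $(v_\e)$ be a recovery family with $|v_\e|\leq2$ and $|\nabla v_\e|\leq C/\e$. Assume that, for every $\tilde v\in H^1(M)$ with $|\tilde v-u_0|\leq|v_\e-u_0|$, there exists $w$ with $|w|\leq1$ and
\begin{equation}\label{eq:quasi}
\cE_\e(v_\e,w)\leq\cE_\e(\tilde v,w)+C\|\tilde v-v_\e\|_{L^1}.
\end{equation}
Then $\liminf_{\e\to0}\min_K(\pm v_\e)\geq1$ for every compact set $K\subset M^\pm$.
\end{proposition}

\begin{proof}
We treat $M^+$, the other case being symmetric. Write $v:=v_\e$, $b:=1-\sqrt\e$ and $\omega:=\max\{b-v,0\}\leq3$. For $r\geq0$ we set
\[
Y(r):=\int_{\{t>r\}}\big(\e^2|\nabla\omega|^2+\omega^2\big),\qquad
D(r):=\int_{\{t>r\}}\Big(\e|\nabla\omega|^2+\frac{\omega^2}\e\,\one_{\{\omega\leq1\}}\Big).
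\]
Since $(v_\e)$ is a recovery family, $Y(r)\leq Y(0)\to0$.

\noindent{\bf Step 1.} We claim that, for small $\e$,
\begin{equation}\label{eq:cacc}
D(r)\leq C\,\frac{Y(r)-Y(r+\e)}\e+C\,Y(r).
\end{equation}
Let $\zeta$ be $0$ for $t\leq r$, $1$ for $t\geq r+\e$, and affine in $t$ in between. We apply \eqref{eq:quasi} to $\tilde v:=v+\zeta\omega$. With $\widetilde W(s):=W(s)+C_1\e s$ and a suitable constant $C_1$, it gives
\begin{equation}\label{eq:comp}
0\leq\int_M\Big(\e|d\tilde v|^2_{g_w}-\e|dv|^2_{g_w}+\frac{\widetilde W(\tilde v)-\widetilde W(v)}\e\Big)J_w .
\end{equation}
Only the set $\{t>r,\ \omega>0\}$ contributes, and there $v=b-\omega$ and $\tilde v=b-(1-\zeta)\omega$.

Fix $\kappa\in(0,\frac12)$ with $W''>0$ on $[1-2\kappa,1]$. For small $\e$ we have $\widetilde W'(b)\leq-c\sqrt\e+C_1\e\leq0$, so $\widetilde W$ is decreasing and uniformly convex on $[b-\kappa,b]$. Moreover $W(b)\leq C\e$, and $W\geq c$ on $[b-1,b-\kappa]$. Considering separately the cases $\omega\leq\kappa$, $\kappa<\omega\leq1$ and $\omega>1$, we find that, where $\omega>0$,
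\[
\widetilde W(\tilde v)-\widetilde W(v)\leq C\omega^2,\qquad
\widetilde W(b)-\widetilde W(v)\leq-c\,\omega^2\,\one_{\{\omega\leq1\}}+C\e\,\omega^2 .
\]
Hence the part of the integral \eqref{eq:comp} over $\{r<t\leq r+\e\}$ is at most $C(Y(r)-Y(r+\e))/\e$. The part over $\{t>r+\e\}$ is at most $-cD(r+\e)+CY(r)$. Since $D(r)-D(r+\e)\leq(Y(r)-Y(r+\e))/\e$, the claim follows.

\noindent{\bf Step 2.} For $0\leq r\leq\tau$, the flow of $\chi(t)\nabla t/|\nabla t|^2$ maps $M^+$ onto $\{t>r\}$. These domains therefore have a common Sobolev constant. On $\{t>r\}$, the function $\min\{\omega,1\}^2$ has $W^{1,1}$ norm at most $D(r)+Y(r)$. Consequently, at each such $r$,
\begin{equation}\label{eq:sob}
Y\leq\e D+9\,\big|\{t>r,\ \omega>1\}\big|\leq\e D+C(D+Y)^{(n+1)/n}.
\end{equation}

\noindent{\bf Step 3.} Suppose that $\min_Kv_\e\leq1-c$ along a sequence $\e\to0$. Fix $r_0\in(0,\tau)$ with $t\geq2r_0$ on $K$. By the gradient bound, $\omega\geq c$ on a ball of $M$ of radius $c\e$ centered in $K$. Thus $Y(r)\geq c\,\e^{n+1}$ for $0\leq r\leq r_0$. Inserting $\e\leq CY^{1/(n+1)}$ in \eqref{eq:sob}, we get $Y^{n/(n+1)}\leq C(D+Y)$. We combine this with \eqref{eq:cacc} and absorb the term $CY$, which is possible since $Y\to0$. The result is
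\[
Y(r)-Y(r+\e)\geq c\,\e\,Y(r)^{n/(n+1)},\qquad0\leq r\leq r_0 .
\]
By concavity, $Y(r)^{1/(n+1)}-Y(r+\e)^{1/(n+1)}\geq c\,\e$. Summing over the multiples of $\e$ in $[0,r_0]$ gives $Y(0)^{1/(n+1)}\geq c\,r_0$. This contradicts $Y(0)\to0$.
\end{proof}

\section{The variational problem}

\subsection{Minimizing the largest energy}

Let $\cU:=\{u\in H^1(M):\|u-u_0\|_{L^1}\leq\delta\}$. For $u\in\cU$ and $z\in B$ we put
\[
F_\e(u,z):=\cE_\e(u,\bw(u,z)).
\]
By Lemmas~\ref{le:C2} and \ref{le:w},
\begin{equation}\label{eq:F}
F_\e(v_\e,\cdot)\to F_0\quad\text{in }C^2(B)\quad\text{for every recovery family }(v_\e).
\end{equation}
By \eqref{eq:lip} and Lemma~\ref{le:w}(ii), there is a constant $C_0$ such that
\begin{equation}\label{eq:coer}
\cE_\e(u)\leq\big(1+C_0|P(u)|\big)F_\e(u,0)\qquad\text{on }\cU .
\end{equation}
We set $\Lambda:=\Lambda_0+C_0(|N|+1)$. The functional to be minimized is
\[
G_\e(u):=\max_{z\in B}F_\e(u,z)+\Lambda|P(u)| .
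\]

\begin{proposition}\label{pr:exist}
The functional $G_\e$ has a minimizer $v_\e$ on $\cU$, and $(v_\e)$ is a recovery family.
\end{proposition}

\begin{proof}
Since $P$ is bounded on $\cU$, \eqref{eq:coer} shows that minimizing sequences are bounded in $H^1$. Weak convergence in $H^1$ implies convergence in $L^1$, hence convergence of $P(u)$ and of $\bw(u,z)$. By \eqref{eq:lip} and the weak lower semicontinuity of $\cE_\e(\cdot,w)$, each $F_\e(\cdot,z)$ is weakly lower semicontinuous. So is $G_\e$, and a minimizer $v_\e$ exists.

We compare $v_\e$ with the family of Lemma~\ref{le:MM}(i). By \eqref{eq:F}, this gives $\limsup G_\e(v_\e)\leq\max_BF_0=|N|$. In particular $F_\e(v_\e,0)\leq|N|+1$ for small $\e$, and \eqref{eq:coer} yields
\[
\cE_\e(v_\e)+\Lambda_0|P(v_\e)|\leq G_\e(v_\e)\leq|N|+o(1).
\]
By Lemma~\ref{le:MM}(ii), every sequence $\e\to0$ has a subsequence along which $v_\e\to u_\Om$ in $L^1$, with $\Per(\Om)+\Lambda_0|P(u_\Om)|\leq|N|$ and $\|u_\Om-u_0\|_{L^1}\leq\delta_0$. Proposition~\ref{pr:min} forces $u_\Om=u_0$.
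\end{proof}

We may now apply \eqref{eq:F} to the minimizers themselves. For small $\e$, the function $F_\e(v_\e,\cdot)$ is strictly concave. It has a unique maximum point $z_\e\in B$, and $z_\e\to0$. Hence $w_\e:=\bw(v_\e,z_\e)\to0$. We define
\[
u_\e:=v_\e\circ\Phi_{w_\e}^{-1}.
\]

\begin{proposition}\label{pr:crit}
For small $\e$, the function $u_\e$ is a smooth solution of \eqref{eq:AC} with a constant $\lambda=\lambda_\e$. In {\rm(P-1)}, $\lambda_\e=0$. In {\rm(P-2)}, $V(u_\e)=V(u_0)$ and $\lambda_\e\to\frac12c_\star nH_N$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We differentiate the maximum, as in \cite{Dan}. Let $\phi\in H^1(M)$ satisfy $\int_M\phi\,p_j=0$ for all $j\in I$. For small $\e$ we have $\|v_\e-u_0\|_{L^1}<\delta$. So $v_\e+s\phi\in\cU$ for small $|s|$, and $P(v_\e+s\phi)=P(v_\e)$. Let $z(s)$ maximize $F_\e(v_\e+s\phi,\cdot)$. Since $z_\e$ is unique, $z(s)\to z_\e$ as $s\to0$. The minimality of $v_\e$ gives
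\[
0\leq F_\e(v_\e+s\phi,z(s))-F_\e(v_\e,z(s))=s\,\del_uF_\e(v_\e,z_\e)[\phi]+o(s).
\]
As $s$ has either sign, $\del_uF_\e(v_\e,z_\e)[\phi]=0$. Moreover $z_\e$ is interior to $B$. Hence there are numbers $\gamma_j$, $j\in I$, such that
\begin{equation}\label{eq:EL}
\del_zF_\e(v_\e,z_\e)=0,\qquad\del_uF_\e(v_\e,z_\e)[\phi]=\sum_{j\in I}\gamma_j\int_Mp_j\,\phi\quad\text{for all }\phi\in H^1(M).
\end{equation}

\noindent{\bf Step 2.} In (P-1) let $\ell:=0$. In (P-2) let $\ell:=\del_{w_0}\cE_\e/\del_{w_0}\cV$, evaluated at $(v_\e,w_\e)$. In the latter case, Lemma~\ref{le:C2} and the first variation formula give
\[
\ell\to\frac{-nH_N\int_N\psi_0}{-2\int_N\psi_0}=\frac{nH_N}2 .
\]
Put $L:=\cE_\e-\ell\,\cV$. By Lemma~\ref{le:w}(i), $F_\e(u,z)-L(u,\bw(u,z))$ is constant. In (P-2) we have $\del_{w_0}L(v_\e,w_\e)=0$, so the derivatives of $\bw_0$ drop out of the chain rule. In both problems, \eqref{eq:EL} thus becomes
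\begin{equation}\label{eq:EL2}
\del_wL(v_\e,w_\e)=0,\qquad\del_uL(v_\e,w_\e)[\phi]=\sum_{j\in I}\gamma_j\int_Mp_j\,\phi .
\end{equation}
The second identity says that $v_\e$ is a weak solution of a Neumann problem for the operator $-\e^2\Delta_{g_{w_\e}}+\frac12W'(\cdot)$, with smooth right hand side. Since $W'$ is smooth and globally Lipschitz, elliptic regularity shows that $v_\e$ is smooth up to the boundary.

\noindent{\bf Step 3.} We show that all $\gamma_j$ vanish. As $L(u,w)$ depends only on $u\circ\Phi_w^{-1}$, we have
\[
L(v_\e,w)=L\big(v_\e\circ\Phi_w^{-1}\circ\Phi_{w_\e},\,w_\e\big).
\]
Let $Z_i^\e$ be the vector field $(d\Phi_w)^{-1}\del_{w_i}\Phi_w$ at $w=w_\e$. It is tangent to $\del M$, and $Z_i^\e\to Z_i$ in $C^1$. We differentiate the last identity in $w_i$ at $w_\e$ and use \eqref{eq:EL2}. For every $i\in I$, this gives
\[
0=-\sum_{j\in I}\gamma_j\int_Mp_j\,g(Z_i^\e,\nabla v_\e)=\sum_{j\in I}\gamma_j\int_Mv_\e\dv(p_jZ_i^\e).
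\]
The matrix of this linear system converges to
\[
\int_Mu_0\dv(p_jZ_i)=-2\int_N\psi_i\psi_j=-2\delta_{ij}.
\]
So it is invertible for small $\e$, and all $\gamma_j$ are zero. Therefore $u_\e$ is a critical point of $\cE_\e-\ell V$, that is, a solution of \eqref{eq:AC} with $\lambda_\e=c_\star\ell$. In (P-2), $V(u_\e)=V(u_0)$ by Lemma~\ref{le:w}(i).
\end{proof}

\subsection{The proof of Theorems \ref{th:1} and \ref{th:2}}

The multipliers $\lambda_\e$ are bounded, and $\pm W'(s)\geq c(|s|-1)$ for $\pm s\geq1$. Testing \eqref{eq:AC} with $\max\{\pm u_\e-1-C\e,0\}$, for $C$ large, we obtain
\[
|u_\e|\leq1+C\e .
\]
In particular $u_\e$ solves \eqref{eq:AC} for the original potential. Interior and boundary elliptic estimates on balls of radius $\e$ give $|\nabla u_\e|\leq C/\e$. Both bounds pass to $v_\e=u_\e\circ\Phi_{w_\e}$.

It remains to check \eqref{eq:quasi}. If $|\tilde v-u_0|\leq|v_\e-u_0|$, then $\tilde v\in\cU$. Let $z$ maximize $F_\e(\tilde v,\cdot)$ and put $w:=\bw(\tilde v,z)$. The maps $\bw(\cdot,z)$ and $P$ are Lipschitz in $L^1$, and $F_\e(v_\e,z)\leq C$. Using first \eqref{eq:lip} and then $G_\e(v_\e)\leq G_\e(\tilde v)$, we get
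\[
\cE_\e(v_\e,w)\leq F_\e(v_\e,z)+C\|\tilde v-v_\e\|_{L^1}\leq\cE_\e(\tilde v,w)+C\|\tilde v-v_\e\|_{L^1}.
\]
Proposition~\ref{pr:unif} and the bound $|v_\e|\leq1+C\e$ now show that $v_\e\to\pm1$ uniformly on compact subsets of $M^\pm$. Since $\Phi_{w_\e}$ tends uniformly to the identity, the same holds for $u_\e$. With Proposition~\ref{pr:crit}, this proves both theorems.

Finally, $\cE_\e(u_\e)=\cE_\e(v_\e,w_\e)\to A(0)=|N|$, which completes the proof of \eqref{eq:asymp}. \qed

\end{document}
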